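\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\cZ{\mathcal Z}
\def\PG{{\rm PG}}
\def\AG{{\rm AG}}
\def\F{{\mathbb F}}
\def\Tr{{\rm Tr}}
\def\N{{\rm N}}
\def\Aut{{\rm Aut}}

\begin{document}

\title{On the sizes of complete caps of $\PG(4,q)$, $q$ even}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\varepsilon>0$ and let $q$ be a sufficiently large odd power of $2$. It is shown that $\PG(4,q)$ has a complete cap of size $k$ for every integer $k$ between $3q^{3/2}\sqrt{\ln q}$ and $(3-\varepsilon)q^2$. This interval contains the two sizes $2q^2-q\pm\sqrt{2q}+2$ found by Ceria, Cossidente, Marino and Pavese. For even powers of $2$ the same holds with upper end $(2-\varepsilon)q^2$. An interval of sizes is also obtained in every higher even dimension.

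\medskip\noindent\textbf{Keywords:} Complete cap, spectrum, translation cap, quasi-perfect code.
\end{abstract}

\section{Introduction}

A linear $[k,k-r,4]_q$ code is {\em quasi-perfect} if its covering radius is $2$. In terms of a parity check matrix, any three columns are then independent, and every vector of $\F_q^r$ is a combination of at most two columns.

Let $\PG(N,q)$ and $\AG(N,q)$ denote the projective and the affine space of dimension $N$ over $\F_q$. A {\em $k$--cap} is a set of $k$ points meeting every line in at most two points, and a line meeting it in two points is a {\em secant}. A cap {\em covers} its own points and the points of its secants, and it is {\em complete} if it covers the whole space. Up to a few small exceptions, the complete $k$--caps of $\PG(r-1,q)$ are the column sets of the matrices above, see \cite{GDT}. The set of their sizes is called the {\em spectrum} of the space, and a basic problem is to decide which integers belong to it.

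Consider $\PG(4,q)$, $q$ even. When $q$ is not a square, Ceria, Cossidente, Marino and Pavese \cite{CCMP} proved that the spectrum contains $2q^2-q\pm\sqrt{2q}+2$, by taking two ovoids of a parabolic quadric together with its nucleus. The largest caps we are aware of for large $q$ are due to Edel and Bierbrauer. They have $3q^2+4$ points if $q$ is not a square \cite{EB2} and $2q^2+O(q)$ points otherwise \cite{EB1}. At the lower end, Davydov, Giulietti, Marcugini and Pambianco \cite[Theorem 1.1]{DGMP} obtain, for $q>8$, a complete cap of size $(k+3)q-1$ from any complete $k$--cap of the plane with $k<q-5$. Schillewaert and Verstra\"ete \cite{SV} recently found complete caps of $\PG(N,q)$ of size $(1+o(1))\sqrt{(N+1)q^{N-1}\ln q}$. Their case $N=2$ therefore yields a complete cap of $\PG(4,q)$ of size $(\sqrt3+o(1))q^{3/2}\sqrt{\ln q}$. For $q$ a square, the order $q^{3/2}$ is attained \cite{BGMP}.

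These results account for $O(q)$ values in a range of length of order $q^2$. A long interval of sizes is known for maximal partial ovoids of the parabolic quadric \cite{RS}, but those are not complete caps. To our knowledge no such interval was known for complete caps of $\PG(4,q)$.

Here we prove that almost every integer in this range occurs. Put $c_q=3$ if $q$ is an odd power of $2$, and $c_q=2$ if $q$ is an even power of $2$. Theorem~\ref{main} states that, for $\varepsilon>0$ and $q$ large enough, the spectrum of $\PG(4,q)$ contains {\em every} integer $k$ with
\[
3q^{3/2}\sqrt{\ln q}\ \le\ k\ \le\ (c_q-\varepsilon)q^2 .
\]
We start from a large cap, adjoin some points outside it, and keep a maximal subset of the cap that is compatible with them. With a single point outside a conic, this idea goes back to Segre and Lombardo-Radice \cite{LR}. With many points the compatible subsets are the independent sets of a graph, and the small components of this graph allow us to adjust the size one unit at a time. Section~\ref{sec2} treats the sizes up to $q^2/1000$, by an argument valid in all even dimensions $N\ge4$. In Section~\ref{sec3} we describe a cap of size $c_q(q^2+1)+1$ whose secants are evenly spread over the space. In Section~\ref{sec4} the remaining sizes are derived from it.

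Throughout, asymptotic notation refers to $q\to\infty$, and {\em with high probability} means with probability $1-o(1)$.

\section{Complete caps from a translation cap of $\AG(2n,q)$}\label{sec2}

In this section $q$ is even and $n\ge2$ is fixed. Let $\Pi$ be the hyperplane at infinity of $\AG(2n,q)$. For $w\in\F_q^n$ put
\[
u(w)=(w_1,\dots,w_n,w_1^2,\dots,w_n^2),
\]
and for $w\ne0$ let $[w]$ be the point of $\Pi$ defined by the vector $u(w)$. The map $u$ is additive, and $[w]=[w']$ only if $w=w'$. The line joining $u(w)$ and $u(w')$ meets $\Pi$ in $[w+w']$. Hence $\cU=u(\F_q^n)$ is a cap, namely the translation cap used in \cite{PS,G}, and its secants meet $\Pi$ in the points of $\cL=\{[w]\mid w\ne0\}$.

\begin{lemma}\label{pairs}
For every affine point $P\notin\cU$ there are $w,v\in\F_q^n$, $v\neq0$, such that $P$ is collinear with $u(w+\tau v)$ and $u(w+\tau^{-1}v)$ for all $\tau\in\F_q\setminus\{0,1\}$.
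\end{lemma}
\begin{proof}
Write $P=u(w)+(0,\dots,0,v_1^2,\dots,v_n^2)$. The elements $\lambda=1/(1+\tau^2)$ and $\mu=\tau^2/(1+\tau^2)$ satisfy $\lambda+\mu=1$, $\lambda\tau+\mu\tau^{-1}=0$ and $\lambda\tau^2+\mu\tau^{-2}=1$. Therefore $P=\lambda u(w+\tau v)+\mu u(w+\tau^{-1}v)$.
\end{proof}

Let $g$ be a power of $2$ with $128\le g\le q$, and let $\Gamma$ be a subgroup of order $g$ of the additive group $\{(s,s^2,0,\dots,0)\mid s\in\F_q\}\subset\F_q^n$. The cosets of $\Gamma$ in $\F_q^n$ will be called {\em blocks}. Choose a subgroup $H$ of index two in $\Gamma$, an element $a\in\Gamma\setminus H$, and $\F_2$--independent elements $e_1,\dots,e_6\in H$. Set
\[
V=\{0,e_1,e_2,e_1+e_2\},\qquad A=V\cup\{e_3,e_4,e_5,e_6\},\qquad S=a+(H\setminus A),
\]
and $\cB=\{[w]\mid w\in S\}$. Call $w,w'\in\F_q^n$ {\em adjacent} if $w+w'\in S$, that is, if $u(w)$ and $u(w')$ are collinear with a point of $\cB$. Adjacent vectors lie in the same block, and translations preserve adjacency.

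\begin{lemma}\label{489}
The sets
\[
I_4=\{0,e_3\}\cup(a+\{0,e_3\}),\qquad I_8=V\cup(a+V),\qquad I_9=\{0\}\cup(a+A)
\]
are maximal independent subsets of $\Gamma$, of sizes $4$, $8$ and $9$.
\end{lemma}
\begin{proof}
For $X\subset H$ put $X^*=\{y\in H\mid X+y\subset A\}$. If $X,Y\subset H$, then $X\cup(a+Y)$ is a maximal independent set exactly when $Y=X^*$ and $X=Y^*$. The independence of the $e_i$ gives $\{0,e_3\}^*=\{0,e_3\}$ and $V^*=V$. Also $\{0\}^*=A$ and $0\in A^*\subset\{0,e_3\}^*\cap V^*=\{0\}$.
\end{proof}

\begin{lemma}\label{infinity}
There is a set $\cR\subset\Pi\setminus\cL$ of size $O(gq^{n-1})$ such that $\cB\cup\cR$ is a cap covering $\Pi\setminus\cL$.
\end{lemma}
\begin{proof}
Three distinct elements of $a+H$ are $\F_2$--independent, and so are their first coordinates $s_1,s_2,s_3$. Their images under $u$ have $s_i,s_i^2,s_i^4$ among their coordinates, and the Moore determinant $\det(s_i,s_i^2,s_i^4)$ is not zero. Hence $\cB$ is a cap.

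By Segre \cite{Segre} for $n=2$, and by Pambianco and Storme \cite{PS} in general, $\Pi\simeq\PG(2n-1,q)$ has a complete cap of size $3(q^{n-1}+\dots+q)+2$. Let $\cC$ be its image under a uniformly random projectivity of $\Pi$. The expected number of points of $\cC\cap\cL$ is $O(1)$, and that of points of $\cC$ on secants of $\cB$ is $O(g^2/q^{n-1})=O(g)$. The expected number of secants of $\cC$ through a point of $\cB\setminus\cC$ is at most $g|\cC|^2q/|\Pi|=O(g)$. So, for some choice of $\cC$, the removal of $O(g)$ points leaves a set $\cC_0$ disjoint from $\cL$ such that $\cB\cup\cC_0$ is a cap.

Let $\cR$ be maximal subject to $\cC_0\subset\cR\subset\Pi\setminus\cL$ and to $\cB\cup\cR$ being a cap. Then $\cB\cup\cR$ covers $\Pi\setminus\cL$. A point of $\cR\setminus\cC_0$ lies on a secant of $\cC$ and on no secant of $\cC_0$. Hence it lies on one of the $O(g|\cC|)$ secants of $\cC$ through a removed point, and each of these lines has at most two points in $\cR$.
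\end{proof}

\begin{prop}\label{low}
Let $n\ge2$ and let $q$ be even and sufficiently large. Then $\PG(2n,q)$ has a complete $k$--cap for every integer $k$ with
\[
3\sqrt{n/2}\;q^{n-1/2}\sqrt{\ln q}\ \le\ k\ \le\ q^n/1000 .
\]
\end{prop}
\begin{proof}
Let $g$ be the power of $2$ for which $\kappa=kg/q^n$ lies in $[17/4,17/2)$. Then $128\le g\le3\sqrt{q/\ln q}$, so that $|\cB\cup\cR|=o(k)$. There are $m=q^n/g=k/\kappa$ blocks.

Treat the blocks independently, as follows. With probability $1/100$ a block is {\em reserved} and left empty. Otherwise choose $I_9$ with probability $(\kappa-4)/5$ and $I_4$ with the complementary probability, and place a uniformly random translate of the chosen set in the block. Let $T_0$ be the union of these translates. Each vector belongs to $T_0$ with probability $p=0.99\,k/q^n\le1/1000$. We claim that with high probability:
\begin{enumerate}
\item[(i)] $|T_0|=(0.99+o(1))k$, the number of reserved blocks is $r=(0.01+o(1))m$, and $I_9$ is chosen at least once;
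\item[(ii)] $u(T_0)$ covers $[w]$ for every $w\notin\Gamma$;
\item[(iii)] $u(T_0)$ covers every affine point outside $\cU$.
\end{enumerate}
Part (i) follows from Chebyshev's inequality. If $w\notin\Gamma$, the translation by $w$ splits the blocks into $m/2$ pairs. Taking two vectors with sum $w$ from each pair of blocks, we see that $[w]$ is uncovered with probability at most $\exp(-p^2m/2)\le\exp(-\sqrt q)$. This gives (ii).

For (iii), let $P,w,v$ be as in Lemma~\ref{pairs}. Regard the $q/2-1$ disjoint pairs $\{w+\tau v,w+\tau^{-1}v\}$ as the edges of a multigraph whose vertices are the blocks. The group $\Gamma$ contains at most one non-zero multiple $\delta v$ of $v$, so all degrees are at most two. A loop requires $\tau+\tau^{-1}=\delta$, which holds for at most one pair. A double edge requires $(\tau+\delta)(\tau^{-1}+\delta)=1$, which is the same equation. We thus have a simple graph, formed by paths and cycles, with at least $q/2-2$ edges. From each component with $\ell>40$ edges delete $\lceil\ell/40\rceil\le\ell/20$ edges, so that all components have at most $40$ edges.

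A pair is contained in $T_0$ with probability $p^2$. Two pairs involve at least three blocks, so both are contained in $T_0$ with probability at most $p^3$. Hence a component with $\ell\le40$ edges has a pair contained in $T_0$ with probability at least $\ell p^2-\binom\ell2p^3\ge0.98\,\ell p^2$. Distinct components are independent. Thus, for large $q$, the probability that $P$ is uncovered is at most
\[
\exp\bigl(-0.98\cdot0.95\,(q/2-2)\,p^2\bigr)\le q^{-2.05n}.
\]
There are $q^{2n}$ affine points, and (iii) follows.

Fix an outcome satisfying (i)--(iii). The integer $k'=k-|T_0|-|\cB\cup\cR|$ equals $(\kappa+o(1))r$, and so it lies in $[4r+12,9r]$. Every integer in this interval has the form $4r+4i+j$ with $0\le j\le i\le r$, and is therefore a sum of $r$ terms from $\{4,8,9\}$. Fill the reserved blocks with translates of $I_4,I_8,I_9$ of total size $k'$. By Lemma~\ref{489} this extends $T_0$ to a maximal independent subset $T$ of $\F_q^n$.

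The set $\cK=u(T)\cup\cB\cup\cR$ has $k$ points. It is a cap, because the secants of $u(T)$ meet $\Pi$ in points of $\cL\setminus\cB$. It covers $\cU$ by the maximality of $T$, the other affine points by (iii), and $\Pi\setminus\cL$ by Lemma~\ref{infinity}. By (ii), only the points $[w]$ with $0\ne w\in\Gamma\setminus S$ remain. If $w\in H$, then $w$ is a sum of two elements of $S$, as $|S|>|H|/2$, so $[w]$ is on a secant of $\cB$. If $w\in a+A$, then $w$ is a sum of two elements of any translate of $I_9$, so $[w]$ is covered by (i). Hence $\cK$ is complete.
\end{proof}

\section{Caps of $\PG(4,q)$ from norm equations}\label{sec3}

In this section we estimate the number of secants through a point for two large caps. Let $q$ be even and identify $\AG(4,q)$ with $\F_{q^4}$. Let $\N(x)=x^{q^2+1}$ be the norm onto $\F_{q^2}$, and let $\Tr$ be the absolute trace of $\F_{q^2}$. For $\gamma\in\F_{q^2}$, the map $t\in\F_q\mapsto\Tr(\gamma t)$ is zero if $\gamma\in\F_q$, and otherwise it takes the value $1$ exactly $q/2$ times.

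If $q$ is not a square, let $\omega\in\F_{q^2}$ have order $3$ and put $\Lambda=\{1,\omega,\omega^2\}$. If $q$ is a square, let $\omega$ have order $q+1$ and put $\Lambda=\{1,\omega\}$. In both cases $\omega\notin\F_q$ and $c^{q+1}=1$ for all $c\in\Lambda$. The set
\[
\cZ_q=\{x\in\F_{q^4}\mid \N(x)\in\Lambda\}\cup\{0\}
\]
has $c_q(q^2+1)+1$ points. For $q$ not a square it is the cap of Edel and Bierbrauer \cite{EB2}. We verify the cap property along the way, since it comes from the same computation as the estimate we need.

\begin{lemma}\label{norm}
Let $p\in\F_{q^4}$ have norm $\nu\ne0$, let $\nu_1,\nu_2\in\F_{q^2}\setminus\{0\}$, and put $\beta=\nu+\nu_1+\nu_2$. The system $\N(u)=\nu_1$, $\N(p+u)=\nu_2$ has at most two solutions $u\in\F_{q^4}$, and at most one if $\beta=0$. If $\beta\ne0$, it has two solutions or none according as $\Tr(\nu\nu_1/\beta^2)$ is $1$ or $0$.
\end{lemma}
\begin{proof}
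With $X=up^{q^2}$, the system says that $X$ and $X^{q^2}$ have sum $\beta$ and product $\nu\nu_1$. So $X$ is a root of $Y^2+\beta Y+\nu\nu_1$. For $\beta\neq0$, both roots give solutions if this polynomial is irreducible over $\F_{q^2}$, and neither does otherwise.
\end{proof}

\begin{prop}\label{host}
The set $\cZ_q$ is a cap. If $q$ is sufficiently large, every point of $\PG(4,q)\setminus\cZ_q$ lies on at least $q/3$ and at most $10q$ of its secants.
\end{prop}
\begin{proof}
Let $p$ be an affine point of norm $\nu\neq0$. Given $c_1,c_2\in\Lambda$ and $\lambda\in\F_q\setminus\{0,1\}$, consider the solutions $(x,y)$ of
\begin{equation}\label{sec}
p=\lambda x+(1+\lambda)y,\qquad \N(x)=c_1,\quad \N(y)=c_2 .
\end{equation}
Lemma~\ref{norm} applies with $u=\lambda x$, $\nu_1=tc_1$ and $\nu_2=(1+t)c_2$, where $t=\lambda^2$.

\medskip
\underline{Assume $c_1=c_2=c$}. Then $\beta=\nu+c$. If $\nu=c$, the only solution is $x=y=p$. Otherwise the relevant trace is
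\begin{equation}\label{same}
\Tr(\gamma t),\qquad\text{where}\quad \gamma^{-1}=\nu/c+c/\nu .
\end{equation}
Here $\gamma\in\F_q$ exactly when $(\nu/c)^q\in\{\nu/c,c/\nu\}$, that is, when $\nu/c\in\F_q$ or $\nu^{q+1}=1$.

\medskip
\underline{Assume $c_1,c_2,\nu$ are distinct and $\nu^{q+1}=1$}. Put $e=c_1+c_2$, $\theta=(\nu+c_2)/e$ and $\eta=\nu c_1/e^2$, so that $\beta=e(t+\theta)$. For $\tau\in\F_q$, the equation $(c_2+\tau e)^{q+1}=1$ is quadratic in $\tau$ and has the roots $0,1$. Hence $\theta\notin\F_q$ and $\beta\ne0$. The relevant trace is
\begin{equation}\label{cross}
\Tr\left(\frac{\eta t}{(t+\theta)^2}\right)=\Tr\left(\frac{\rho}{t+\theta}\right),\qquad\text{where}\quad\rho=\eta+\sqrt{\eta\theta}.
\end{equation}
Here $\rho=0$ exactly when $\eta=\theta$, that is, when $\nu=c_1+c_2$.

\medskip
We show that $\cZ_q$ is a cap. No two of its non-zero points are $\F_q$--proportional, since $1$ is the only element of $\F_q$ whose $(q+1)$-th power is $1$. Suppose that three distinct non-zero points $p,x,y$ of $\cZ_q$ are collinear. If two of them, say $x$ and $y$, have the same norm, the first case gives a contradiction, because $\nu^{q+1}=1$. Otherwise their norms are the three cube roots of unity. Then $\nu=c_1+c_2$, the trace \eqref{cross} vanishes, and \eqref{sec} has no solution.

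Now let $p\notin\cZ_q$. A secant through $p$ and not through $0$ arises from exactly two triples $(\lambda,x,y)$ satisfying \eqref{sec} for some $c_1,c_2$. Thus at most $9q+1$ secants pass through $p$. If $\nu^{q+1}\ne1$, choose $c\in\{1,\omega\}$ with $\nu/c\notin\F_q$. By \eqref{same} there are at least $q/2-1$ secants through $p$. If $\nu^{q+1}=1$, take $c_1=1$ and $c_2=\omega$. We have $\nu\ne1+\omega$, because $1+\omega\in\Lambda$ when $q$ is not a square, while $(1+\omega)^{q+1}=\omega+\omega^{-1}\ne1$ when $q$ is a square. So $\rho\ne0$, and \eqref{cross} is the trace from $\F_q$ to $\F_2$ of
\[
f(t)=\frac{\rho}{t+\theta}+\frac{\rho^q}{t+\theta^q}.
\]
The function $f\in\F_q(t)$ has exactly two poles, both simple. Hence the curve $Y^2+Y=f(t)$ is absolutely irreducible of genus one. By the Hasse--Weil bound, \eqref{cross} equals $1$ for $q/2+O(\sqrt q)$ values of $t$, which gives more than $q/3$ secants.

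Finally, consider the point at infinity defined by a vector $v$. The secants through it are given by the pairs $\{x,x+\lambda v\}\subset\cZ_q$ with $\lambda\in\F_q\setminus\{0\}$. Lemma~\ref{norm}, applied to $p=\lambda v$, shows that there are at most $9q+1$ of them. Choose $c\in\{1,\omega\}$ with $c/\N(v)\notin\F_q$ and take $\nu_1=\nu_2=c$. The relevant trace is $\Tr(\lambda^{-2}c/\N(v))$. It equals $1$ for $q/2$ values of $\lambda$, and these give $q/2$ distinct secants.
\end{proof}

\section{An interval in the spectrum of $\PG(4,q)$}\label{sec4}

In this section $\cZ$ is any cap of $\PG(4,q)$, of size $z$, such that
\begin{equation}\label{hyp}
q^2\le z\le4q^2\qquad\text{and}\qquad q/3\le d(P)\le10q\quad\text{for all }P\notin\cZ,
\end{equation}
where $d(P)$ is the number of secants of $\cZ$ through $P$. For an arbitrary point $P$, let $C(P)$ be the set of points outside $\cZ\cup\{P\}$ on the lines joining $P$ to the points of $\cZ\setminus\{P\}$. If $x\in\cZ$, then $|C(x)|=(z-1)(q-1)$. A point $P\notin\cZ$ belongs to $C(x)$ for exactly $2d(P)$ points $x\in\cZ$.

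\subsection{A random graph on the cap}

Fix a real number $D>0$; implied constants may depend on it. Let $\cB$ contain each point outside $\cZ$ independently with probability
\[
\pi=\frac{D}{(z-1)(q-1)}=O(q^{-3}).
\]
Let $G$ be the graph on $\cZ$ in which two points are adjacent if the line joining them meets $\cB$.

\begin{lemma}\label{typical}
With high probability the following hold.
\begin{enumerate}
\item[\rm(a)] $|\cB|\le q\ln q$, and $\cB$ has at most $\ln q$ collinear triples.
\item[\rm(b)] $|\cB\cap C(P)|\le\ln q$ for every point $P$. In particular, $G$ has maximum degree at most $\ln q$.
\item[\rm(c)] For every $P\notin\cZ$, at most $4\ln^2q$ of the points of $\cZ$ on secants through $P$ are collinear with two points of $\cB$.
\end{enumerate}
\end{lemma}
\begin{proof}
The expected values in (a) are $O(q)$ and $O(\pi^3q^9)=O(1)$, so Markov's inequality applies.

Consider a family of pointsets of which an expected number $\mu=O(1)$ lie in $\cB$. The probability that $\cB$ contains $j$ pairwise disjoint members is at most $\mu^j/j!$, which is $o(q^{-4})$ for $j=\lceil\ln q\rceil$. Applied to the single points of $C(P)$, this proves (b).

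For (c), apply it to the pairs of points outside $\cZ$ that are collinear with one of the at most $20q$ points in question. There are $O(q^6)$ such pairs, so $\mu=O(1)$. Thus, for every $P$, a maximal disjoint family of these pairs in $\cB$ involves at most $2\ln q$ points, and every such pair in $\cB$ contains one of them. By (b), a point lies in at most $\ln q$ of these pairs in $\cB$. Since the line of a pair has at most two points in $\cZ$, (c) follows.
\end{proof}

Give the points of $\cZ$ independent uniform labels in $[0,1]$. Scan them in increasing order, and select a point whenever none of its neighbours has been selected. The selected points form a maximal independent set $T$ of $G$. A {\em switch} is a component of $G$ that is a path on three vertices. A maximal independent set contains either the middle vertex of a switch or its two ends, and we say that the switch is in {\em state} $1$ or $2$ accordingly.

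The edges of $G$ are not independent, but $G$ turns out to look locally like a sparse binomial random graph. For the latter, the density in the next lemma is due to McDiarmid \cite{McD}, and its derivation from a branching process follows \cite{KMMS}.

\begin{lemma}\label{greedy}
The ratio $|T|/z$ tends in probability to $\ln(1+D)/D$. With high probability, $T$ has at least $D^2e^{-3D}z/7$ switches in each of the two states.
\end{lemma}
\begin{proof}
Fix $r\ge1$. Let $G[x,r]$ be the graph, rooted at $x$, formed by the edges having an end at distance less than $r$ from $x$. Let $\cT$ be the Galton--Watson tree with Poisson offspring of mean $D$, and let $\cT_r$ be its truncation at depth $r$. If $F$ is a rooted tree of depth at most $r$, call a vertex {\em inner} if its depth is less than $r$. When $F$ has $\ell$ edges and $i$ inner vertices, $\cT_r$ is isomorphic to $F$ with probability $p_F=D^\ell e^{-Di}/|\Aut F|$.

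Let $F,F'$ be two such trees, with $v$ vertices and $i$ inner vertices in all. A {\em placement} is an injection $\phi$ of these $v$ vertices into $\cZ$, together with a choice, for each edge $f=ww'$, of a point $P_f\notin\cZ$ on the line $\phi(w)\phi(w')$. There are $(1+o(1))z^v(q-1)^{v-2}$ placements. Call a placement {\em generic} if
\begin{itemize}
\item $P_f\notin C(\phi(w))$ whenever $w$ is not an end of $f$;
\item $|C(\phi(w))\cap C(\phi(w'))|\le q^{5/2}$ whenever $w\ne w'$.
\end{itemize}
Given $P_f$, the first condition excludes at most $20q$ choices of $\phi(w)$. The average of $|C(x)\cap C(y)|$ over distinct $x,y\in\cZ$ is at most $\sum_P4d(P)^2/(z(z-1))=O(q^2)$. Hence all but a fraction $o(1)$ of the placements are generic. In a generic placement the points $P_f$ are distinct, by the first condition.

Choose $x,x'\in\cZ$ uniformly and independently. For a generic placement, consider the event that $x,x'$ are the images of the two roots and that
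\[
\cB\cap\bigcup_{w\text{ inner}}C(\phi(w))=\{P_f\mid f\text{ an edge of }F\text{ or }F'\}.
\]
The union has $(i+o(1))D/\pi$ points, so the event has probability $(1+o(1))z^{-2}\pi^{v-2}e^{-Di}$. It implies $G[x,r]=\phi(F)$ and $G[x',r]=\phi(F')$, and at most $|\Aut F||\Aut F'|$ of these events can occur together. Therefore, with probability at least $p_Fp_{F'}-o(1)$, the graphs $G[x,r]$ and $G[x',r]$ are disjoint and isomorphic to $F$ and $F'$. The numbers $p_Fp_{F'}$ add up to $1$. It follows that the two graphs, with their labels, converge in total variation to two independent labelled copies of $\cT_r$.

Consequently, if the labelled $\cT_r$ has some property with probability $\varrho$, then the fraction of $x\in\cZ$ for which $G[x,r]$ has it has first and second moments tending to $\varrho$ and $\varrho^2$. So this fraction tends to $\varrho$ in probability.

Taking $r=2$, the fraction of middle vertices of switches tends to $D^2e^{-3D}/2$. A switch is in state $1$ exactly when its middle vertex has the least label, which has probability $1/3$. This proves the second assertion.

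Whether $x$ is selected depends only on the vertices reached from $x$ along paths with decreasing labels. It is thus determined by the labelled $G[x,r]$, unless this graph contains such a path of length $r$. In $\cT$ the latter event has probability at most $D^r/(r+1)!$. Letting $r\to\infty$, we see that the selection is almost surely well defined in $\cT$, and that $|T|/z$ tends in probability to $y(1)$. Here $y(t)$ is the probability that the root of $\cT$ is selected and has label at most $t$. A root with label $s$ is selected exactly when no child has label less than $s$ and is selected in its own subtree. The number of such children is Poisson with mean $Dy(s)$. Hence $y(t)=\int_0^te^{-Dy(s)}\,ds$, that is, $y(t)=\ln(1+Dt)/D$.
\end{proof}

\subsection{The complete caps}

\begin{prop}\label{high}
Let $\varepsilon>0$ and let $q$ be sufficiently large. If a cap $\cZ$ of $\PG(4,q)$ satisfies \eqref{hyp}, then $\PG(4,q)$ has a complete $k$--cap for every integer $k$ with $\varepsilon z\le k\le(1-\varepsilon)z$.
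\end{prop}
\begin{proof}
Otherwise there is a sequence of counterexamples with $q\to\infty$ and $k/z\to\alpha\in(0,1)$. Choose $D>0$ with $\ln(1+D)/D=\alpha$. Fix $\cB$ and $T$ with $|T|=k+o(z)$ and with the other properties given by Lemmas~\ref{typical} and~\ref{greedy}.

Remove at most $\ln q$ points from $\cB$ to obtain a cap $\cB'$. Let $G'$ be the subgraph of $G$ defined by $\cB'$, and let $Y$ be the set of points of $\cZ$ on secants of $\cB'$. At most $10q\ln q$ edges of $G$ are missing from $G'$, and $|Y|\le2q\ln^2q$ by Lemma~\ref{typical}(a),(b). For $I\subset\cZ$, the set $\cB'\cup I$ is a cap exactly when $I$ is an independent set of $G'-Y$.

We first construct an independent set $T_0$ of $G'-Y$, of size at most $8q^{7/4}$, that covers every point $P\notin\cZ\cup\cB'$. Mark the points of $\cZ$ independently with probability $q^{-1/4}$, and let $T_0$ consist of the marked points outside $Y$ having no marked neighbour in $G'$. The secants through $P$ meet $\cZ$ in at least $q/3$ disjoint pairs. By Lemma~\ref{typical}(b),(c), at least $q/4$ of these pairs avoid $Y$ and are not edges of $G'$. Since the degrees are at most $\ln q$, we can choose greedily at least $q/\ln^3q$ of them at mutual distance at least $3$ in $G'$. Each chosen pair is contained in $T_0$ with probability at least
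\[
q^{-1/2}(1-q^{-1/4})^{2\ln q}\ge q^{-1/2}/2,
\]
and these events depend on disjoint sets of marks. So $P$ is uncovered with probability at most $\exp(-\sqrt q/(2\ln^3q))=o(q^{-4})$. Moreover $|T_0|\le8q^{7/4}$ with probability at least $1/2$. Hence the required set exists.

If $I$ is any maximal independent set of $G'-Y$ containing $T_0$, then $\cB'\cup I$ is a complete cap. Indeed, $T_0$ covers the points outside $\cZ\cup\cB'$, the cap $\cB'$ covers $Y$, and each point of $\cZ\setminus(Y\cup I)$ is collinear with a point of $I$ and a point of $\cB'$. It remains to choose $I$ of size $k-|\cB'|$.

Let $W$ consist of $T_0$, of $Y$, and of the ends of the edges of $G$ missing from $G'$. Let $W_j$ be the set of vertices at distance at most $j$ from $W$ in $G$. Then $|W_2|=O(q^{7/4}\ln^2q)=o(z)$. The set $T_0\cup(T\setminus W_1)$ is independent in $G'-Y$. Extend it to a maximal independent set $I$ of $G'-Y$. A vertex outside $T\cup W_2$ is adjacent in $G'$ to a vertex of $T\setminus W_1$, so $I$ and $T$ agree outside $W_2$. Therefore
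\[
|\cB'\cup I|=k+o(z).
\]

A switch disjoint from $W$ is a component of $G'-Y$, misses $T_0$, and has the same state in $I$ as in $T$. There are at least $D^2e^{-3D}z/7-o(z)$ such switches in each state. Changing the state of any of them gives another maximal independent set of $G'-Y$ containing $T_0$. Each change from state $1$ to state $2$ adds one point, and each opposite change removes one. For large $q$ we can thus reach a complete cap of size exactly $k$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $q_0$ such that, for every even $q\ge q_0$, the space $\PG(4,q)$ has a complete cap of size $k$ for each integer $k$ with
\[
3q^{3/2}\sqrt{\ln q}\ \le\ k\ \le\
\begin{cases}
(3-\varepsilon)q^2, & q \text{ not a square},\\
(2-\varepsilon)q^2, & q \text{ a square}.
\end{cases}
\]
In particular, there is a quasi-perfect $[k,k-5,4]_q$ code of each of these lengths.
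\end{theorem}
\begin{proof}
For $k\le q^2/1000$ apply Proposition~\ref{low} with $n=2$. By Proposition~\ref{host}, the cap $\cZ_q$ satisfies \eqref{hyp}, with $c_qq^2\le z\le4q^2$. Proposition~\ref{high}, with $\min\{\varepsilon/3,1/4000\}$ in place of $\varepsilon$, gives the other values of $k$.
\end{proof}

\begin{remark}
The two caps of \cite{CCMP} are explicit and exist already for small fields, whereas Theorem~\ref{main} is an existence result and we have not estimated $q_0$. The theorem does not improve the smallest or the largest known size. It shows that all but a fraction $o(1)$ of the integers between them belong to the spectrum.
\end{remark}

\end{document}
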